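# Global regularity and relaxation of large droplets for the viscous shallow water equations with surface tension and moving contact lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liu and Peschka proved that the one-dimensional viscous shallow water equations with surface tension and constant contact angle are locally well posed for concave initial heights and globally well posed near the equilibrium droplet. We remove both the concavity and the smallness assumption. Initial data of any size, in a class close to the energy class, generate a unique global solution. The droplet never ruptures, is smooth up to the contact lines for $t>0$, and converges exponentially in every $C^k$ norm to a uniformly translating equilibrium.

## 1. Introduction

Let $\nu,\gamma,\alpha>0$ and $g\ge0$. We study the free boundary problem

$$
\begin{aligned}
&h_t+(hu)_x=0,\qquad (hu)_t+\big(hu^2+\tfrac g2h^2\big)_x-\gamma hh_{xxx}=\nu(hu_x)_x,\qquad h>0\quad\text{in }(a(t),b(t)),\\
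&h(a)=h(b)=0,\qquad h_x(a)=\alpha=-h_x(b),\qquad \dot a=u(a),\quad \dot b=u(b).
\end{aligned}\tag{1.1}
$$

For each mass $M>0$ there is exactly one centred equilibrium $\rho$. It is defined on an interval $I=(-R,R)$ and satisfies $\gamma\rho'''=g\rho'$, $\rho(\pm R)=0$, $\rho'(\pm R)=\mp\alpha$ and $\int_I\rho=M$. A solution of mass $M$ is described by the flow map $\eta$ defined by

$$\int_{a(t)}^{\eta(\xi,t)}h\,dx=\int_{-R}^{\xi}\rho .$$

It satisfies $h\circ\eta=\rho/\eta_\xi$ and $u\circ\eta=\eta_t$.

### Previous results

To our knowledge, the best results on (1.1) are those of Li, Liu and Peschka [1], who derived the model. For normalized parameters they prove:

* local well-posedness when $h_0\in H^4$ is **concave**, $u_0\in H^3$, and a higher-order energy containing time derivatives is initially finite;
* global existence and exponential decay when the data are **small** perturbations of $\rho$ in such an energy.

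Large-data results are known for related problems. Without surface tension, Xin, Zhang and Zhu [2] obtain global classical solutions of the vacuum free boundary problem. They use the transport equation for the effective velocity $u+\nu h_x/h$. When $\gamma>0$, that equation contains the additional term $\gamma h_{xxx}$.

With capillarity but without contact lines, global weak solutions are constructed in [3, 4, 5]. Global strong solutions are known for other capillarity laws, tied to the viscosity; see for example [6]. For the equations in (1.1) on a fixed interval with $g=0$, Fontelos, Kitavtsev and Taranets [7] prove decay of weak solutions. They also give an argument against rupture, which they describe as formal when $\gamma>0$. For the two-dimensional Navier–Stokes contact line problem, a global theory near equilibrium is developed in [8].

### The result

We assume only that

$$
u_0\in L^2(a_0,b_0),\quad h_0\in H^1_0(a_0,b_0),\quad h_0>0\text{ in }(a_0,b_0),\quad
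\int_{a_0}^{b_0}\Big(\frac{|h_0'-\alpha|^2}{x-a_0}+\frac{|h_0'+\alpha|^2}{b_0-x}\Big)dx<\infty. \tag{1.2}
$$

The last condition is a weak form of the contact angle condition. It holds for every $H^2$ or $C^{1,\beta}$ profile with the prescribed slopes. Set $M=\int h_0$, $\bar u=M^{-1}\int h_0u_0$ and $\bar x=M^{-1}\int xh_0$.

**Theorem 1.** *Let $\nu,\gamma,\alpha>0$, $g\ge0$, and assume (1.2).*

1. *Problem (1.1) has a unique strong solution on $[0,\infty)$, in the sense of Section 2.*
2. *There is $C$ with $C^{-1}\le\eta_\xi\le C$ on $\bar I\times[0,\infty)$. For $t>0$ the solution is $C^\infty$ up to the contact lines, and $u_x=0$ there.*
3. *There is $\kappa>0$, depending only on $\nu,\gamma,\alpha,g,M$, such that for all $j,k\ge0$*
$$\big\|\partial_t^j\big(\eta(\xi,t)-\xi-\bar x-\bar ut\big)\big\|_{C^k(\bar I)}\le C_{jk}\,e^{-\kappa t}\qquad(t\ge1).$$

The constants $C$ and $C_{jk}$ depend on the solution. The solutions of [1] belong to our uniqueness class, and the norms in part 3 dominate the energy used there. Thus Theorem 1 extends both results of [1], with no smallness, no concavity and no higher-order compatibility conditions. The proof also excludes finite-time rupture of viscous sheets, the question raised in [7]; see Remark 8.

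### Method

Where the film is thin, the diffusion matrix of the system for the height and the cumulative momentum has real eigenvalues. This gives two characteristic variables $V\le W$. Up to zeroth-order terms, $V$ is a subsolution and $W$ a supersolution of scalar diffusion equations, and $W-V$ is comparable to $h$. Their derivatives are analogues of the effective velocities used in [6].

We keep $V$ and $W$ apart by maximum principles. In the interior we use Kruzhkov's doubling of variables [9], localized as in Ishii–Lions [10], together with a weighted form of the Bresch–Desjardins entropy [11]. At the contact lines we compare $W$ with a concave envelope of $V$, in the spirit of [12].

## 2. Reformulation

Rescale height by $H=\nu^2/\gamma$, length by $H/\alpha$ and time by $H^2/(\alpha^2\nu)$. After a Galilean transformation and a translation, we may then assume

$$\nu=\gamma=\alpha=1,\qquad \bar u=\bar x=0 .$$

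The equilibrium is

$$\rho=\frac{\cosh(\sqrt gR)-\cosh(\sqrt g\xi)}{\sqrt g\sinh(\sqrt gR)},\qquad\text{or}\qquad \rho=\frac{R^2-\xi^2}{2R}\ \text{ if }g=0.$$

Its mass increases from $0$ to $\infty$ with $R$. It is concave, comparable to $\operatorname{dist}(\xi,\partial I)$, and satisfies

$$|\rho'|\le1,\qquad g\rho^2<1,\qquad \rho\rho''-\tfrac12\rho'^2+\tfrac12-\tfrac g2\rho^2=0. \tag{2.1}$$

### Mass coordinates

Let $m=\int_a^xh=\int_{-R}^\xi\rho\in[0,M]$ and $P=\int_0^mu\,dm$. From now on, time derivatives are taken at fixed $m$. Put

$$K=hh_{xx}-\tfrac12h_x^2+\tfrac12-\tfrac g2h^2=h^3h_{mm}+\tfrac12h^2h_m^2+\tfrac12-\tfrac g2h^2 .$$

The momentum equation is $u_t=(h^2u_m+K)_m$, and the flux vanishes at the contact lines. So (1.1) becomes

$$h_t=-h^2P_{mm},\qquad P_t=h^2P_{mm}+K,\qquad h=P=0\ \text{ at }m=0,M. \tag{2.2}$$

For the local theory we use the variable $\xi$. In Sections 2 and 3, primes denote $\xi$-derivatives and $\|\cdot\|$ is the norm of $L^2(I)$. Set

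$$r=h/\rho=1+z,\qquad p=P/\rho,\qquad Z=(z,p).$$

Then $\partial_x=r\partial_\xi$ and $u=(\rho p)'/\rho$. Define

$$Lz=-\rho z''-2\rho'z'+\frac{2z}\rho,\qquad Bp=-\Big(\frac{(\rho p)'}{\rho}\Big)'=-u',\qquad \mathcal A_rZ=\big(-r^2Bp,\ r^2Bp+r^3Lz\big).$$

Using $h_x=\rho'r^2+\rho rr'$ and (2.1), one finds $K/\rho=-r^3Lz+n(z)$, where

$$n(z)=\tfrac12\rho r^2z'^2+\frac{z^2}{2\rho}(6+8z+3z^2)+\tfrac g2\rho(r^4-r^2).$$

Hence (2.2) reads

$$Z_t+\mathcal A_rZ=(0,n(z)). \tag{2.3}$$

### Function spaces

We use two Hardy inequalities, valid for $k\ge0$.

* **(H1)** The map $f\mapsto f/\rho$ is bounded from $H^{k+1}\cap H^1_0$ to $H^k$.
* **(H2)** On functions with $\int_I\rho f=0$, the map $\mathcal Tf=\rho^{-2}\int_{-R}^\xi\rho f$ is bounded in the norms of $H^k$ and of $L^2(d\xi/\rho)$.

Indeed, near an endpoint placed at $0$, and up to smooth positive factors, these maps are $\int_0^1f'(\theta\xi)\,d\theta$ and $\int_0^1\theta f(\theta\xi)\,d\theta$. Minkowski's inequality gives the bounds.

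Let $Y$ and $Y_1$ be the spaces with norms

$$\|z\|_Y^2=\int_I\big(\rho|z'|^2+|z|^2/\rho\big),\qquad \|z\|_{Y_1}^2=\|z/\rho\|^2+\|z'\|^2+\|\rho z''\|^2 .$$

In the variable $s=\int_0^\xi d\xi/\rho\in\mathbb R$, they are $H^1(\mathbb R)$ and $H^2(\mathbb R;\rho^{-1}ds)$. So $C_c^\infty(I)$ is dense in both, and $Y_1\subset H^1_0\subset Y\subset C_0(I)$.

Integration by parts gives $\int\rho^2z'^4=-\int z(2\rho\rho'z'^3+3\rho^2z'^2z'')$. Therefore

$$\|\rho z'^2\|+\|z^2/\rho\|\le C\|z\|_\infty\|z\|_{Y_1}. \tag{2.4}$$

Put

$$X_0=L^2\times L^2,\qquad X_{1/2}=Y\times H^1_0,\qquad X_1=Y_1\times(H^2\cap H_0^1),$$

$$\mathbb E(t_1,t_2)=H^1(t_1,t_2;X_0)\cap L^2(t_1,t_2;X_1)\cap C([t_1,t_2];X_{1/2}).$$

**Definition.** A *strong solution* on $[0,T)$ is a solution $Z$ of (2.3) with $r>0$ that belongs to $\mathbb E(0,\tau)$ for every $\tau<T$.

The flow map is recovered as $\eta=\eta_0+\int_0^tu\,dt$. Since $(1/r)_t=u'$, it satisfies $\eta'=1/r$.

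The solutions of [1] have the regularity required in the definition. For them, $P_t-h^2u_m-K$ is independent of $\xi$ and lies in $\rho L^2$. It therefore vanishes, and they solve (2.3).

**The data (1.2) give $Z_0\in X_{1/2}$.** By Cauchy–Schwarz, $h_0(x)/(x-a_0)\to1$ at $a_0$, and similarly at $b_0$. So $r_0$ is continuous and positive on $\bar I$, and $\eta_0$ is a $C^1$ diffeomorphism. Thus $h_x-\rho'\in L^2(d\xi/\rho)$ at $t=0$. The identities

$$r^2-1=2\mathcal T(h_x-\rho'),\qquad \rho rr'=(h_x-\rho')-\rho'(r^2-1) \tag{2.5}$$

then give $z_0\in Y$. The identities

$$p/\rho=\mathcal Tu,\qquad p'=u-\rho'\,\mathcal Tu \tag{2.6}$$

give $p_0\in H^1_0$.

## 3. Local theory

We use three standard facts about Hilbert spaces.

* A densely defined, closed, coercive form with numerical range in a sector of half-angle $\vartheta<\pi/2$ defines an operator $A$ such that $-A$ generates an exponentially stable analytic semigroup. Moreover $\sup_{\tau\in\mathbb R}\|\tau(i\tau+A)^{-1}\|\le1/\cos\vartheta$ [13].
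* If $-A$ generates an exponentially stable analytic semigroup, the solution of $Z_t+AZ=F$, $Z(0)=0$ satisfies $\|Z_t\|+\|AZ\|\le C\|F\|$ in $L^2(0,\infty)$. The constant depends only on the supremum above [14].
* For a positive self-adjoint operator $S$ on $X$, the space $H^1(X)\cap L^2(D(S))$ embeds in $C(D(S^{1/2}))$, and its trace space is $D(S^{1/2})$ [15].

**Lemma 2.** *If $z\in Y$ and $Lz\in L^2$, then $\|z\|_{Y_1}\le C\|Lz\|$. The same holds for $L_1z=-(\rho z')'+2z/\rho$. If $p\in H_0^1$ and $Bp\in L^2$, then $\|p\|_{H^2}\le C\|Bp\|$.*

*Proof.* We have $\rho Lz=-z_{ss}-\rho'z_s+2z$ and $\rho L_1z=-z_{ss}+2z$. Test with $\mu z\,ds$, where $\mu=(\rho+\varepsilon)^{-1}$ satisfies $|\mu_s|\le\mu$. Since $z_s^2-2|z||z_s|+2z^2$ is positive definite, we get $\int\mu(z_s^2+z^2)\,ds\le C\|Lz\|^2$, and likewise for $L_1$. Let $\varepsilon\to0$ and read off $z_{ss}$ from the equation.

For $p$, the condition $\int\rho u=0$ gives $\|u\|_{H^1}\le C\|Bp\|$. Now use (2.6) and (H2). ∎

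Thus $X_1$ and $X_{1/2}$ are the domain and the form domain of $\operatorname{diag}(L_1,-\partial_\xi^2)$. In particular, $X_{1/2}$ is the trace space of $H^1(X_0)\cap L^2(X_1)$.

**Lemma 3.** *Let $\bar r\in1+C_c^\infty(I)$ with $N^{-1}\le\bar r\le N$. Then $-\mathcal A_{\bar r}$, with domain $X_1$, generates an analytic semigroup on $X_0$. For $\tau\le\tau_0(\bar r)$, the solution of $Z_t+\mathcal A_{\bar r}Z=F$ satisfies*

$$\|Z\|_{\mathbb E(0,\tau)}\le C_N\|F\|_{L^2(0,\tau;X_0)}+C_{\bar r}\|Z(0)\|_{X_{1/2}},$$

*where $C_N$ depends on $\bar r$ only through $N$.*

*Proof.* Give $X_0$ the equivalent inner product

$$\langle Z,\tilde Z\rangle=(z+p,\tilde z+\tilde p)+(p,\tilde p)+2(\rho\bar rz,\tilde z).$$

Then $\langle\mathcal A_{\bar r}Z,\tilde Z\rangle$ equals

$$\mathfrak a(Z,\tilde Z)=(Lz,\bar r^3\tilde z)+(Bp,\bar r^2\tilde p)+2(Lz,\bar r^3\tilde p)-2(Bp,\rho\bar r^3\tilde z),$$

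where

$$(Lz,w)=\int\big(\rho z'\overline{w}'-\rho'z'\overline w+2z\overline w/\rho\big),\qquad (Bp,w)=\int(p'+\rho'p/\rho)\,\overline w' .$$

The form is bounded on $X_{1/2}$, because $H^1_0\subset Y$ and $\rho Y\subset H_0^1$.

Take $\tilde Z=Z$. Terms containing $\bar r'$ or $(\bar r^2-1)\rho'/\rho$ are bounded by $C_{\bar r}\|Z\|_{X_{1/2}}\|Z\|_{X_0}$. Up to such terms, $|\mathfrak a(Z,Z)|\le C_N\|Z\|^2_{X_{1/2}}$, and the following hold.

* The real part of the first term is at least $\frac12N^{-3}\|z\|_Y^2$.
* The real part of the second is at least $N^{-2}\|p'\|^2$, since $\operatorname{Re}\int(\rho'/\rho)p\overline p'=-\frac12\int(\log\rho)''|p|^2\ge0$.
* In the last two terms, the real parts of $\int\rho\bar r^3z'\overline p'$ and $\int\rho\bar r^3p'\overline z'$ cancel. What remains is of lower order:

$$C_N\int\big((|z'|+|z|/\rho)|p|+|p'||z|\big)\le C_N\big(\|z\|_Y\|p\|^{1/2}\|p'\|^{1/2}+\|p'\|\|z\|\big).$$

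So for large $\lambda=\lambda(\bar r)$, the form $\mathfrak a+\lambda\langle\cdot,\cdot\rangle$ is coercive and sectorial, with an angle depending only on $N$. By Lemma 2, its operator is $\mathcal A_{\bar r}+\lambda$ with domain $X_1$, and $\|Z\|_{X_1}\le C_N\|\mathcal A_{\bar r}Z\|_{X_0}$.

For $Z(0)=0$ the estimate now follows from the facts quoted above. The shift is absorbed for small $\tau$ because $\lambda\|Z\|_{L^2X_0}\le\lambda\tau\|Z_t\|_{L^2X_0}$. General initial values are handled by the trace theorem. ∎

**Proposition 4.** *Let $Z_0\in X_{1/2}$ with $r_0>0$.*

(a) *There is a unique maximal strong solution, defined on an interval $[0,T)$.*

(b) *If $T<\infty$, then $r(t)$ does not converge uniformly on $\bar I$ to a positive function as $t\uparrow T$.*

(c) *The functions $r$ and $u$ belong to $C^\infty(\bar I\times(0,T))$.*

(d) *If $T=\infty$ and $\|Z(t)\|_{X_{1/2}}=O(e^{-\kappa t})$ with $\kappa>0$, then all derivatives of $z$ and $u$ are $O(e^{-\kappa t})$ as $t\to\infty$, uniformly on $\bar I$.*

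*Proof.* For $\bar r$ as in Lemma 3, write (2.3) as

$$Z_t+\mathcal A_{\bar r}Z=\mathcal N(Z):=(\mathcal A_{\bar r}-\mathcal A_r)Z+(0,n(z)).$$

By (2.4) and Hölder's inequality, $\mathcal N:\mathbb E(0,\tau)\to L^2X_0$ is a continuous polynomial map. If $|r|\le2N$, then

$$\|D\mathcal N(Z)\|\le C_N\big(\|r-\bar r\|_{L^\infty}+\|Z\|_{L^2X_1}+\|Z\|_{L^2X_1}^{1/2}+\tau^{1/2}\big). \tag{3.1}$$

(a) Choose $N$ with $2/N\le r_0\le N/2$, then a small $\varepsilon=\varepsilon(N)$, then $\bar r$ with $\|r_0-\bar r\|_\infty\le\varepsilon$. Let $Z^*=e^{-t\mathcal A_{\bar r}}Z_0$. As $\tau\to0$, the quantities $\|Z^*\|_{L^2X_1}$, $\|z^*-z_0\|_{L^\infty}$ and $\|\mathcal N(Z^*)\|_{L^2X_0}$ tend to zero. For small $\tau$, Lemma 3 and (3.1) therefore give a contraction on the set

$$\{Z:\ Z(0)=Z_0,\ \|Z-Z^*\|_{\mathbb E}\le\varepsilon\}.$$

The same estimates apply to the difference of any two solutions on a short interval. This gives uniqueness.

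(b) Suppose $r(t)$ converges to a positive limit. Choose $N,\varepsilon,\bar r$ as above for this limit, and $t_1$ close to $T$. Applying (2.4) to $r-\bar r$ gives

$$\|\mathcal N(Z)\|_{X_0}\le C_N\varepsilon\|Z\|_{X_1}+C_{\bar r}\qquad\text{on }[t_1,T).$$

Lemma 3 then bounds $\|Z\|_{\mathbb E(t_1,t_2)}$ independently of $t_2<T$. So $Z(T)\in X_{1/2}$ exists, and (a) continues the solution. This contradicts maximality.

(c) We use Angenent's parameter trick [16]. For $\tau<T$, split $[0,\tau]$ into finitely many intervals on each of which the right side of (3.1) is small for a suitable $\bar r$. It follows that the linearization of (2.3) at $Z$, together with the initial trace, is an isomorphism $\mathbb E\to L^2X_0\times X_{1/2}$.

The function $Z(\lambda\,\cdot)$ solves $Z_t+\lambda(\mathcal A_rZ-(0,n))=0$. By the implicit function theorem and uniqueness, it depends smoothly on $(\lambda,Z_0)$ in $\mathbb E$. Differentiating at $\lambda=1$ gives $t^j\partial_t^jZ\in\mathbb E$ for every $j$. Hence $Z\in C^\infty((0,T);X_1)$. The same argument at the zero solution gives

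$$\|\partial_t^jZ(1)\|_{X_1}\le C_j\|Z_0\|_{X_{1/2}}\qquad\text{for small }Z_0. \tag{3.2}$$

For spatial regularity, note that $K=\rho(p+z)_t$, so $h\in H^3_{\rm loc}$. Differentiating this identity, and using the first equation in (2.3), we have

$$u'=-z_t/r^2,\qquad r\,(h_{xx}-gh)'=u_t+z_t'+\rho'z_t/\rho,\qquad (h_x)'=h_{xx}/r. \tag{3.3}$$

Suppose $z\in C^\infty_tH^k$, which is true for $k=1$. Then (3.3) and (H1) give successively

$$u\in C_t^\infty H^{k+1},\qquad h_{xx}\in C^\infty_tH^k,\qquad h_x\in C_t^\infty H^{k+1}.$$

The constants of integration are controlled by interior norms, hence by the $X_1$ norm. Now (2.5) and (H2) give $z\in C_t^\infty H^{k+1}$. Induction proves (c).

(d) By (3.2) and time translation, $\|\partial_t^jZ(t)\|_{X_1}=O(e^{-\kappa t})$ for all $j$. Repeat the induction for the differences $z$, $u$, $h_{xx}-\rho''$ and $h_x-\rho'$. Each step preserves the rate, because $H^k$ is an algebra for $k\ge1$. ∎

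For $t>0$ we have $h_x=\rho'r^2=\mp1$ and $u_x=-z_t/r=0$ at $\xi=\pm R$. So a strong solution solves (1.1) classically.

## 4. Energy, entropy and characteristic variables

In Sections 4–6 we consider the maximal solution, with $T\le\infty$, as a function of $(m,t)$. Fix $t_0\in(0,T)$. Constants may depend on the solution, but not on $t\in[t_0,T)$. Spatial integrals are taken with respect to $dm$.

On compact time intervals, Proposition 4(c) gives, as $m\to0$,

$$h=\sqrt{2m}+O(m),\qquad h_m=O(m^{-1/2}),\qquad h_{mm}=O(m^{-3/2}),\qquad P=O(m).$$

This justifies the integrations by parts below. System (2.2) is invariant under $m\mapsto M-m$, so it suffices to treat the left contact line.

The energy identity is

$$\frac d{dt}\,\frac12\int\Big(u^2+hh_m^2+\frac1h+gh\Big)=-\mathcal D,\qquad \mathcal D(t)=\int h^2u_m^2=\int(\partial_t\log h)^2 .$$

Consequently

$$\int\Big(u^2+hh_m^2+\frac1h\Big)\le C,\qquad\int_{t_0}^T\mathcal D\,dt\le C,\qquad |P|\le C\sqrt m,\qquad h\le Cm^{1/3}, \tag{4.1}$$

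$$\|\log h(t)-\log h(s)\|_{L^2}^2\le(t-s)\int_s^t\mathcal D\qquad(s<t). \tag{4.2}$$

Since $h^{3/2}$ is bounded in $H^1$, the functions $h(\cdot,t)$ are equicontinuous. With (4.2), this shows that $h$ is uniformly continuous on $[0,M]\times[t_0,T)$.

The Bresch–Desjardins entropy $\int(u+h_m)^2$ is infinite for a droplet. We therefore insert the weight $\phi=m(M-m)$.

**Lemma 5.** *Let $\mathcal B(t)=\int\phi^2(h^3h_{mm}^2+hh_m^4)$. For $t_0\le s<t<T$,*

$$\int\phi^2h_m^2\le C,\qquad \int_s^t\mathcal B\le C(1+t-s).$$

*Proof.* Put $v=u+h_m$, $q_1=h^{3/2}h_{mm}$, $q_2=h^{1/2}h_m^2$ and $K_0=h^{3/2}(q_1+\frac12q_2)$. Then $v_t=\partial_mK_0-ghh_m$, and

$$h_{mm}K_0=q_1^2+q_1q_2+\tfrac13q_2^2-\tfrac16(h^2h_m^3)_m .$$

Hence

$$\frac12\frac d{dt}\int\phi^2v^2+\int\phi^2\big(q_1^2+q_1q_2+\tfrac13q_2^2\big)=-\int\phi^2u_mK_0-\int\phi\phi_m\big(2vK_0+\tfrac13h^2h_m^3\big)-g\int\phi^2vhh_m .$$

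The quadratic form on the left is positive definite. By (4.1), the right side is at most $C(1+\mathcal D^{1/2})\mathcal B^{1/2}+C$. Thus

$$\frac d{dt}\int\phi^2v^2+c\mathcal B\le C(1+\mathcal D).$$

Since $2h_m^2\le hh_m^4+1/h$, we also have $\int\phi^2v^2\le C+\mathcal B$. Gronwall's inequality gives the first bound, and integration in time gives the second. ∎

### Characteristic variables

Where $h<1/4$, define

$$\Delta=\sqrt{1-4h},\qquad\lambda_\pm=\tfrac12(1\pm\Delta),\qquad f(h)=\int_0^h\lambda_-,$$

$$V=P+f(h),\qquad W=P+h-f(h).$$

We have $\lambda_++\lambda_-=1$, $\lambda_+\lambda_-=h$ and $d\lambda_\pm/dh=\mp1/\Delta$. Substituting in (2.2) gives

$$
\begin{aligned}
W_t&=\lambda_-h^2W_{mm}+\frac{h^2h_m^2}{2\Delta}+\frac12-\frac g2h^2,\\
V_t&=\lambda_+h^2V_{mm}-\frac{h^2h_m^2}{2\Delta}+\frac12-\frac g2h^2 .
\end{aligned}\tag{4.3}
$$

We use these variables only where $h\le h_*$, for a small absolute constant $h_*\le3/16$. There,

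$$\tfrac12\le\Delta\le\lambda_+\le1,\qquad h\le\lambda_-\le2h,\qquad 0\le f\le h^2,\qquad \tfrac12h\le W-V\le h,$$

$$h_m=\frac{W_m-V_m}{\Delta}=\frac{W_m-u}{\lambda_+}.$$

In particular, at a point where $W_{mm}\le-k<0$,

$$W_t\le\tfrac12-kh^3+\tfrac12(1+Ch)\,h^2\big(|W_m|+|u|\big)^2. \tag{4.4}$$

## 5. No rupture in the interior

**Proposition 6.** *If $T<\infty$, the continuous extension of $h$ satisfies $h(m,T)>0$ for $0<m<M$.*

Suppose instead that $h(m_0,T)=0$. Choose a compact interval $J\subset(0,M)$ centred at $m_0$, and $t_1<T$, such that $h\le h_*$ on $J\times[t_1,T)$. By (4.1) and Lemma 5, $V_m$ and $W_m$ are bounded in $L^2(J)$. So $V$ and $W$ are uniformly $\frac12$-Hölder in $m$.

Let $(\Phi,\Psi)$ be one of the pairs $(V,W)$, $(W,W)$, $(V,V)$. Let $S$ be an upper bound for all differences $\Phi(m_2,t)-\Psi(m_1,t)$. Write $d=|m_2-m_1|$ and $h_i=h(m_i,t)$.

**Lemma 7.** *Let $J'$ be a compact interval whose $d_0$-neighbourhood lies in $J$. Let $\zeta\in C^2(J')$ be nonnegative, with $\zeta\ge S$ on $\partial J'$. Let $t_2<T$, and let $\omega\ge0$ be continuous on $[0,d_0]\times[t_1,t_2]$ and of class $C^{2,1}$ for $d>0$, with*

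$$\omega_d\ge0,\qquad k:=-\omega_{dd}>2\max|\zeta''| .$$

*Suppose that the inequality*

$$\Phi(m_2,t)-\Psi(m_1,t)\le\omega(d,t)+\zeta(m_1)\qquad(m_1\in J',\ d\le d_0) \tag{5.1}$$

*holds when $t=t_1$ and when $d=d_0$. Then either it holds for all $t\in[t_1,t_2]$, or there is a* touching point *with $0<d<d_0$ at which*

$$\Phi(m_2)-\Psi(m_1)>\omega,\qquad|\Phi_m(m_2)|=\omega_d,\qquad\Phi_{mm}(m_2)\le-k,\qquad\Psi_{mm}(m_1)\ge k/2,$$

$$\omega_t\le\Phi_t(m_2)-\Psi_t(m_1).$$

*Proof.* Suppose the left side of (5.1) minus the right side has a positive maximum. It is not attained at $t=t_1$, at $d=d_0$ or at $m_1\in\partial J'$. It is not attained at $d=0$, because $\Phi\le\Psi$. The listed relations follow from the first and second order conditions at the maximum. ∎

At a touching point, (4.3) gives

$$V_t(m_2)\le\tfrac12\ \text{ if }\Phi=V,\qquad W_t(m_1)\ge\tfrac12+\tfrac12(kh_1^3-gh_1^2)\ge\tfrac12-\frac{g^3}{k^2}\ \text{ if }\Psi=W. \tag{5.2}$$

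*Proof of Proposition 6.* In Steps 1 and 3, $J'$ is the middle half of $J$, the function $\zeta$ vanishes near $m_0$, $d_0$ is small, and $t_2<T$ is arbitrary. After each of Steps 1–3 we shrink $J$ around $m_0$, so that the estimate just proved holds on all of $J\times[t_1,T)$.

**Step 1: a mixed Lipschitz bound.** Take $(\Phi,\Psi)=(V,W)$ and

$$\omega=\big(A_0+(2g^3+1)(t-t_1)\big)d-d^{3/2},\qquad k=\tfrac34d^{-1/2}.$$

For large $A_0$, the hypotheses of Lemma 7 hold. At a touching point, (5.2) would give $(2g^3+1)d\le\frac{16}9g^3d$, which is false. So there is $A_1$ such that

$$V(m_2)-W(m_1)\le A_1d,\qquad\text{and hence}\qquad P(m_2)-P(m_1)\le h_1+A_1d. \tag{5.3}$$

**Step 2: a weighted velocity bound.** Let $\Lambda=1+\mathcal D+\mathcal B$. This function is continuous and integrable on $[t_1,T)$. We claim that

$$h^{5/4}|u|^3\le C\Lambda(t). \tag{5.4}$$

Fix $\bar m$ in the middle half of $J$. Put $U=|u(\bar m)|$ and $\bar h=h(\bar m)$. We may assume that $U$ exceeds any fixed constant.

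Move from $\bar m$ to the left if $u(\bar m)>0$, and to the right otherwise, until $|u|$ first equals $U/2$. By (4.1), the segment $\Sigma$ traversed has length at most $C/U^2$, so it lies in $J$. For $m\in\Sigma$ at distance $s$ from $\bar m$, (5.3) gives

$$\tfrac12Us\le P(\bar m)-P(m)\le h(m)+A_1s,\qquad\text{so}\qquad h(m)\ge\tfrac14Us .$$

Also, $\int_Jhh_m^4\le C\Lambda$ gives $|h(m)^{5/4}-\bar h^{5/4}|\le C\Lambda^{1/4}s^{3/4}$. So $h(m)\ge\bar h/2$ for $s\le s_0:=c\,\bar h^{5/3}\Lambda^{-1/3}$.

With $s_1=\min(s_0,\bar h/U)$, Cauchy–Schwarz gives

$$\frac{U^2}4\le\mathcal D\int_\Sigma h^{-2}\le\mathcal D\Big(\frac{4s_1}{\bar h^2}+\frac{16}{U^2s_1}\Big)\le\frac{20\,\mathcal D}{U^2s_1}.$$

Thus either $U^3\bar h\le80\Lambda$ or $U^4\bar h^{5/3}\le C\Lambda^{4/3}$. Each implies (5.4).

**Step 3: $W$ is $\frac23$-Hölder.** Take $\Phi=\Psi=W$ and

$$\omega=A(t)\psi^{2/3},\qquad\psi=d-d^{21/20},\qquad A\ge1,\quad \dot A\ge0.$$

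All constants in this step, including $d_0$, are independent of $A$. For small $d_0$ we have

$$\psi\ge d/2,\qquad k\ge cd^{-4/3},\qquad \frac{2\omega k}{\omega_d^2}=1+\frac{3\psi|\psi''|}{\psi'^2}\ge1+\tfrac3{40}d^{1/20}.$$

Hence

$$\tfrac12\omega_d^2\le k\omega\big(1-\tfrac1{20}d^{1/20}\big). \tag{5.5}$$

Consider a touching point, and write $h=h_2$ and $\theta=h^{1/8}$. The $\frac12$-Hölder bound gives $\omega\le Cd^{1/2}$. By (5.3),

$$h\ge W(m_2)-V(m_2)>\omega-A_1d\ge\omega(1-2A_1d^{1/3}).$$

The function $h(1-h^{1/8})$ is increasing on $[0,h_*]$. So, for small $d_0$,

$$h(1-\theta)\ge\omega(1-2A_1d^{1/3})(1-Cd^{1/16})\ge\omega\big(1-\tfrac1{20}d^{1/20}\big).$$

With (5.5), this gives $\frac12\omega_d^2\le(1-\theta)kh$.

Since $h_*$ is small, $(1+Ch)(\omega_d+|u|)^2\le(1+\theta/2)\omega_d^2+Cu^2/\theta$. Then (4.4) and (5.4) give

$$W_t(m_2)-\tfrac12\le-\tfrac12\theta kh^3+C\theta^{-1}h^2u^2\le-\tfrac12kh^{25/8}+C\Lambda^{2/3}h^{25/24}\le C\Lambda k^{-1/2}.$$

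The last step maximizes a cubic in the variable $h^{25/24}$. Together with (5.2), we obtain

$$\tfrac12\dot A\,d^{2/3}\le\omega_t\le C_1\Lambda d^{2/3}.$$

This is impossible for $A=A_0+3C_1\int_{t_1}^t\Lambda$. Taking $A_0$ large, we conclude that for some $A_2$,

$$|W(m_2)-W(m_1)|\le A_2d^{2/3},\qquad|V(m_2)-V(m_1)|\le A_2d^{1/2}. \tag{5.6}$$

**Step 4: $h$ is Lipschitz.** Increase $t_1$ so that $T-t_1<1/C_2$, where $C_2=C_2(A_2,g)$ is the constant appearing below. For $t_2<T$, let

$$N=\max_{J\times[t_1,t_2]}\operatorname{dist}(m,\partial J)\,|h_m|$$

be attained at $(m^*,t^*)$. We show that $N$ is bounded independently of $t_2$.

Suppose $N$ is large. Put $\ell=\frac14\operatorname{dist}(m^*,\partial J)$ and $Q=\frac1{10}|h_m(m^*,t^*)|$. Since $N=40\ell Q$, the number $Q$ is large and $\ell\ge1/Q$. Moreover,

$$|h_m|\le20Q\qquad\text{for }|m-m^*|\le2\ell,\quad t\in[t_1,t_2].$$

We apply Lemma 7 twice, with $J'=[m^*-\ell,m^*+\ell]$ and $\zeta=S(m-m^*)^2/\ell^2$. Note that $\zeta''\le2SQ^2$. In both applications $\omega\ge Qd/2$. So (5.1) holds at $t=t_1$ for large $Q$, and at $d=d_0$ by (5.6). In both, $d_0\le\ell$ for large $Q$.

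For $\Phi=\Psi=V$, take

$$d_0=(2A_2/Q)^2,\qquad\omega=Qd\Big(1-\frac d{2d_0}\Big),\qquad k=\frac{Q^3}{4A_2^2}.$$

At a touching point, (4.3) and (5.2) give

$$V_t(m_1)\ge\tfrac12+h_1^2\big(\tfrac k4-400Q^2-\tfrac g2\big)>\tfrac12\ge V_t(m_2).$$

This contradicts $\omega_t=0$.

For $\Phi=\Psi=W$, take

$$d_0=(2A_2/Q)^3,\qquad\omega=Qd\Big(1+\frac{t-t_1}{T-t_1}-\frac12\sqrt{d/d_0}\Big),\qquad k=\frac{3Q}{8\sqrt{dd_0}}\ge cQ^4 .$$

At a touching point,

$$\frac{Qd}{T-t_1}\le-kh_2^3+(20Q)^2h_2^2+\frac{g^3}{k^2}\le\frac{(20Q)^6+g^3}{k^2}\le C_2Qd .$$

This contradicts the choice of $t_1$.

So (5.1) holds in both cases. Taking $m_1=m^*$ and letting $m_2\to m^*$ from either side gives $|V_m|\le Q$ and $|W_m|\le2Q$ at $(m^*,t^*)$. Then $10Q=|h_m|\le6Q$, which is absurd.

Thus $N$ is bounded, and $h(m,T)\le C|m-m_0|$ near $m_0$. But $\int dm/h(m,T)<\infty$ by (4.1) and Fatou's lemma. This contradiction proves the proposition. ∎

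**Remark 8 (viscous sheets).** Let $(h,u)$ be a smooth, positive, spatially periodic solution of the equations in (1.1) on $[0,T)$, with $T<\infty$. Then $\inf h>0$.

Indeed, the differential equations in (2.2) hold after a function of $t$ is added to $P$. The energy identity and Lemma 5 hold on any period, and the proof above uses $P$ only through spatial differences. The boundary conditions $h_x=u=0$ of [7] reduce to this case by even reflection of $h$ and $P$.

## 6. The contact lines

The estimates in this section are uniform on $[t_0,T)$, also when $T=\infty$.

**Lemma 9.** *There are $c_0,\delta>0$ such that $h\ge\frac12c_0\sqrt m$ on $[0,2\delta]\times[t_0,T)$.*

*Proof.* By (4.1), there is $E\ge1$ such that $|P|,|V|\le E\sqrt m$ and $h\le h_*$ on a fixed interval at $m=0$. Choose constants in the following order.

1. Choose $c_0$ with $324E^3c_0\le\frac18$ and $h(m,t_0)\ge6c_0\sqrt m$ on $[0,M/2]$.
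2. Set $\varepsilon=c_0/(10(E+1))$.
3. Choose $m_*\le M/2$ in the above interval with $gh^2\le\varepsilon/2$ for $m\le m_*$.
4. Choose $A>3E/\sqrt{m_*}$ with $|P|,|V|\le Am$ on $[0,m_*]$ at $t=t_0$.
5. Choose $\delta\le m_*/2$ with $\sqrt{2\delta}\le\min\{c_0/(20A),\ c_0^2\varepsilon/64\}$.

Let $\beta(m)=c_0\sqrt\delta\,\big(1-(1-\sqrt{m/\delta})_+^3\big)$. This function is $C^2$ for $m>0$, and

$$c_0\min(\sqrt m,\sqrt\delta)\le\beta\le3c_0\sqrt m,\qquad\beta_{mm}=-\tfrac34c_0m^{-3/2}(1-m/\delta)_+ .$$

On $[0,m_*]$ put $\hat V=V-\varepsilon\sqrt m-Am$, and let

$$\Gamma(m,t)=\max\Big\{\sum\theta_i\hat V(m_i,t):\ m_i\in[0,m_*],\ \theta_i\ge0,\ \sum\theta_i=1,\ \sum\theta_im_i\le m\Big\}.$$

This is the least nondecreasing concave majorant of $\hat V$. Any finite number of points is allowed, but two suffice, because the problem is linear in the weights with two constraints. Clearly $\hat V\le\Gamma\le E\sqrt m$. Define

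$$G=W-\beta+Am-(1-\varepsilon)\Gamma .$$

If $G(\cdot,t)\ge0$, then for $m\le2\delta$,

$$h\ge W-V\ge\beta-2Am-\varepsilon(E+1)\sqrt m\ge\tfrac12c_0\sqrt m .$$

The function $h/\sqrt m$ is continuous on $[0,2\delta]\times[t_0,T)$. By a continuity argument in time, it therefore suffices to prove the following claim.

*If $h\ge\frac14c_0\sqrt m$ on $[0,2\delta]\times[t_0,t_2]$, then $G\ge0$ on $[0,m_*]\times[t_0,t_2]$.*

By our choices, $G\ge0$ at $t=t_0$, where $\Gamma=0$, and also at $m=0$ and $m=m_*$. Suppose $G$ has a negative minimum at $(m,t)$. Let $\Gamma(m,t)$ be realized by one or two distinct points $m_i$ with weights $\theta_i>0$. No $m_i$ equals $m_*$, since $\hat V(m_*)<0=\hat V(0)$. Varying $t$ with the points and weights fixed gives

$$W_t(m)-(1-\varepsilon)\sum\theta_iV_t(m_i)\le0. \tag{6.1}$$

*The terms at $m_i$.* If $m_i>0$, splitting $m_i$ into the two points $m_i\pm s$ shows that $\hat V_{mm}(m_i)\le0$. If $0<m_i\le2\delta$, the choice of $\delta$ gives $\frac14\lambda_+h^2\varepsilon m_i^{-3/2}\ge\frac12$. So for $m_i>0$, (4.3) yields

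$$V_t(m_i)\le\tfrac12\mathbf 1_{\{m_i>2\delta\}}+(\lambda_+h^2\hat V_{mm})(m_i). \tag{6.2}$$

For $m_i=0$ we have $V_t(m_i)=0$.

*The term at $m$.* Since $G<0$, we have $W\le2E\sqrt m$. Hence $h\le2(W-V)\le6E\sqrt m$, and $\lambda_-h^2|\beta_{mm}|\le324E^3c_0\le\frac18$. By (4.3),

$$W_t(m)\ge\tfrac12-\tfrac\varepsilon4-\tfrac18\mathbf 1_{\{m<\delta\}}+\lambda_-h^2(W-\beta)_{mm}. \tag{6.3}$$

*The second derivatives.* There are two cases.

* There is a single point $m_1$, and it equals $m$. Varying $m$ and $m_1$ together gives $(W-\beta)_{mm}\ge(1-\varepsilon)\hat V_{mm}$. The second-derivative terms in (6.2) and (6.3) then contribute at least $(1-\varepsilon)(\lambda_--\lambda_+)h^2\hat V_{mm}\ge0$ to (6.1).
* Otherwise, either $\sum\theta_im_i<m$, or $m=\sum\theta_im_i$ lies strictly between two points. Vary $m$ alone in the first situation, and together with the weights in the second. The sum $\sum\theta_i\hat V(m_i)$ is then affine in $m$, so $(W-\beta)_{mm}\ge0$. The contribution is again nonnegative.

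Thus (6.1) implies

$$0\ge\frac12-\frac\varepsilon4-\frac18\mathbf 1_{\{m<\delta\}}-\frac{1-\varepsilon}2\sum_{m_i>2\delta}\theta_i .$$

If $m\ge\delta$, the right side is at least $\varepsilon/4$. If $m<\delta$, the constraint $\sum\theta_im_i\le m$ bounds the sum by $\frac12$, so the right side is at least $\frac18-\frac\varepsilon4$. Both are positive, a contradiction. ∎

**Lemma 10.** *As $m\to0$, $W/\sqrt{2m}\to1$ uniformly in $t\in[t_0,T)$.*

*Proof.* By (4.1), at each time $|u|\le C$ at some point of $[\delta,2\delta]$. Lemma 9 and Cauchy–Schwarz then give, for $m\le\delta$,

$$|u|\le C+C\big(\mathcal D\log(2\delta/m)\big)^{1/2}\le C+C\mathcal D^{1/2}m^{-1/30}.$$

The last bound also holds for $|P|/m$. Since $h^2\le Cm^{2/3}$,

$$\Xi:=h^2u^2+P^2/m\le C\big(m^{2/3}+\mathcal D\,m^{3/5}\big). \tag{6.4}$$

Fix $\varepsilon\in(0,\frac12)$, and consider the barriers

$$w=w_\pm=\sigma\pm y,\qquad\sigma=(1\pm\varepsilon)\sqrt{2m},\qquad y=A(t)m^{3/5},\qquad A\ge0 .$$

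They satisfy $mw_m=\frac12\sigma\pm\frac35y$ and $-m^2w_{mm}=\frac14\sigma\pm\frac6{25}y$. Hence

$$-m^2\big(ww_{mm}+\tfrac12w_m^2\big)=\tfrac18\sigma^2\pm\tfrac{19}{100}\sigma y+\tfrac3{50}y^2,\qquad\frac{\sigma^4}{8m^2}=\frac{(1\pm\varepsilon)^4}2. \tag{6.5}$$

We claim that there are $c_\varepsilon,C_\varepsilon,\delta_\varepsilon>0$, independent of $A$, such that the following hold for $0<m\le\delta_\varepsilon$.

* $(+)$ For $w=w_+$: if $W>w$, $W_m=w_m$ and $W_{mm}\le w_{mm}$, then $W_t\le-c_\varepsilon+C_\varepsilon\Xi$.
* $(-)$ For $w=w_-$: if $W<w$, $W_m=w_m$ and $W_{mm}\ge w_{mm}$, then $W_t\ge c_\varepsilon-C_\varepsilon\Xi$.

Let $\theta>0$ be small in terms of $\varepsilon$. Take $\delta_\varepsilon\le\delta$ so small that $h\le\theta$ for $m\le\delta_\varepsilon$.

*Proof of $(+)$.* Suppose first that $|P|\le\theta w$. Then $h\ge W-P\ge(1-\theta)w$. By (4.4),

$$W_t\le\tfrac12-h^2\big[h|w_{mm}|-\tfrac12(1+C\theta)w_m^2\big]+C\Xi/\theta .$$

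By (6.5), the bracket is at least $(1-C\theta)\sigma^2/(8m^2)$. So

$$W_t\le\tfrac12-\tfrac12(1-C\theta)(1+\varepsilon)^4+C\Xi/\theta,$$

which is $(+)$ for small $\theta$.

Suppose next that $|P|>\theta w$. Then $\Xi\ge\theta^2$ and $w\le E\sqrt m/\theta$. Using (4.4) and maximizing $-h^3|w_{mm}|+Ch^2w_m^2$ over $h$, we get

$$W_t\le\tfrac12+Cw_m^6/w_{mm}^2+C\Xi\le\tfrac12+Cw^4/m^2+C\Xi\le C\theta^{-4}+C\Xi .$$

Since $\Xi\ge\theta^2$, this gives $(+)$ for large $C_\varepsilon$.

*Proof of $(-)$.* Here $h\le2(W-P)\le C\sqrt m$ and $w_{mm}\ge-Cm^{-3/2}$. So $W_t\ge-C$, which settles the case $\Xi\ge\theta^2$.

If $\Xi<\theta^2$, then $0<h=W-P+f\le w+C\theta\sqrt m$. For small $\theta$ this forces $y\le\frac{25}{24}\sigma$. Hence $w_{mm}\le0$, and $|w|+m|w_m|+m^2|w_{mm}|\le C\sqrt m$. Now (4.3) and (6.5) give

$$W_t\ge\tfrac12+h^2\big(ww_{mm}+\tfrac12w_m^2\big)-C\theta\ge\tfrac12-\frac{h^2\sigma^2}{8m^2}-C\theta\ge\tfrac12-\tfrac12(1-\varepsilon)^4-C\theta .$$

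This proves $(-)$ for small $\theta$.

*Conclusion.* By (6.4), after decreasing $\delta_\varepsilon$ we have $C_\varepsilon\Xi\le\frac12c_\varepsilon+C'_\varepsilon\mathcal Dm^{3/5}$. Take

$$A(t)=A_0+C_\varepsilon'\int_{t_0}^t\mathcal D,$$

with $A_0$ so large that $w_-\le W\le w_+$ at $t=t_0$ and at $m=\delta_\varepsilon$. All three functions vanish at $m=0$.

At a positive maximum of $W-w_+$ on $[0,\delta_\varepsilon]\times[t_0,t_2]$ we would have $W_t\ge\dot Am^{3/5}$, contradicting $(+)$. Likewise $(-)$ excludes a negative minimum of $W-w_-$. So $w_-\le W\le w_+$. Since $A$ is bounded and $\varepsilon$ is arbitrary, the lemma follows. ∎

**Proposition 11.** *As $m\to0$, $h/\sqrt{2m}\to1$ uniformly in $t\in[t_0,T)$.*

*Proof.* Let $\mu_n\to0$ and $t_n\in[t_0,T)$. We must show that $h(\mu_n,t_n)/\sqrt{\mu_n}\to\sqrt2$. This is known on compact time intervals, so we may assume $t_n-\mu_n\ge t_0$. Set

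$$(h_n,P_n)(y,t)=\mu_n^{-1/2}(h,P)(\mu_ny,t).$$

Then $|P_n|\le C\sqrt y$ and $\|\partial_yP_n\|_{L^2}\le C$, so the functions $P_n(\cdot,t)$ are equicontinuous. Lemma 10 and the bound $f\le Cm^{2/3}$ give

$$h_n+P_n\to\sqrt{2y}\qquad\text{locally uniformly in }y,\text{ uniformly in }t. \tag{6.6}$$

Since $\mathcal D$ is integrable, $e_n:=\int_{t_n-\mu_n}^{t_n}\mathcal D\to0$. Choose $s_n\in[t_n-\mu_n,t_n]$ with $\mu_n\mathcal D(s_n)\le e_n$. At time $s_n$,

$$\int h_n^2(\partial_y^2P_n)^2\,dy=\mu_n\mathcal D(s_n)\to0 .$$

By Lemma 9, every locally uniform limit of $P_n(\cdot,s_n)$ is therefore affine on $(0,\infty)$. It is also bounded by $C\sqrt y$, so it is zero. Thus $h_n(\cdot,s_n)\to\sqrt{2y}$ locally uniformly.

By (4.2),

$$\int|\log h_n(y,t_n)-\log h_n(y,s_n)|^2\,dy\le e_n\to0 .$$

So $h_n(\cdot,t_n)\to\sqrt{2y}$ locally in measure. By (6.6), $P_n(\cdot,t_n)\to0$ locally in measure, and by equicontinuity locally uniformly. Using (6.6) once more gives $h_n(1,t_n)\to\sqrt2$. ∎

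## 7. Proof of Theorem 1

Since $\rho/\sqrt{2m}\to1$ as $m\to0$, Proposition 11 and its mirror image show that

$$r(\xi,t)\to1\quad\text{as }\xi\to\pm R,\quad\text{uniformly in }t\in[t_0,T). \tag{7.1}$$

**Global existence.** Suppose $T<\infty$. By the uniform continuity of $h$, Proposition 6 and (7.1), $r(t)$ converges uniformly on $\bar I$ to a positive function as $t\uparrow T$. This contradicts Proposition 4(b). So $T=\infty$. Uniqueness and smoothness were proved in Proposition 4.

**Convergence to equilibrium.** The family $h(\cdot,t)$, $t\ge t_0$, is precompact in $C[0,M]$. Let $h(\cdot,t_n)\to h_\infty$ with $t_n\to\infty$. By (4.1) and Lemma 5,

$$\int\frac{dm}{h_\infty}<\infty,\qquad\int\phi^2(\partial_mh_\infty)^2\,dm<\infty. \tag{7.2}$$

Fix $\tau>0$. By (4.2) and equicontinuity, $h(\cdot,t_n+s)\to h_\infty$ uniformly for $s\in[0,\tau]$. On compact subsets of $\{h_\infty>0\}$, Lemma 5 bounds these functions in $L^2(0,\tau;H^2)$. They therefore converge weakly in that space, and strongly in $L^2(0,\tau;H^1)$.

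Test $(P+h)_t=K$ with $\chi\in C_c^\infty(\{h_\infty>0\})$, integrate over $[t_n,t_n+\tau]$, and pass to the limit. Since $P+h$ is bounded,

$$\tau\Big|\int\chi\,K(h_\infty)\,dm\Big|\le C_\chi .$$

As $\tau$ is arbitrary, $K(h_\infty)=0$ on $\{h_\infty>0\}$. In particular $h_\infty$ is smooth there.

On a component of this set, use the variable $x=\int dm/h_\infty$. By (7.2) it ranges over a bounded interval. Differentiating $K=0$ gives the linear equation $h_{xxx}=gh_x$. So $h_\infty$ is smooth in $x$ up to the endpoints, where it vanishes, and $K=0$ gives $h_x^2=1$ there.

It follows that $\int h_m^2\,dm=\int h_x^2h^{-1}dx$ diverges at both endpoints. By (7.2), the endpoints must be $m=0$ and $m=M$. Hence $h_\infty$ is the equilibrium of mass $M$.

So $h(\cdot,t)$ converges uniformly to the equilibrium. With (7.1), this gives

$$\|z(t)\|_\infty\to0\qquad(t\to\infty). \tag{7.3}$$

In particular $\eta_\xi=1/r$ is bounded above and below on $\bar I\times[0,\infty)$. This completes parts 1 and 2.

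**The exponential rate.** The linearization of (2.3) at $Z=0$ is given by the operator $\mathcal A_*Z=\mathcal A_1Z-(0,g\rho z)$. By Lemma 3, $-\mathcal A_*$ generates an analytic semigroup. Its resolvent is compact, because $X_1$ embeds compactly in $X_0$.

Suppose $-\mathcal A_*Z=\lambda Z$, that is,

$$\lambda z=Bp,\qquad\lambda p=-Bp-Lz+g\rho z .$$

Multiply the second equation by $\rho\,\overline{Bp}=\rho\,\overline{\lambda z}$ and integrate over $I$:

$$\lambda\int\rho|u|^2+\int\rho|Bp|^2+\bar\lambda\int\big(\rho^2|z'|^2+(2-g\rho^2)|z|^2\big)=0 .$$

The last integral is positive definite by (2.1). If $\operatorname{Re}\lambda\ge0$, it follows that $Bp=0$, so $p=0$. Then $Lz-g\rho z=0$, so $z=0$.

The spectrum of $-\mathcal A_*$ is discrete and lies in a sector. So there is $\kappa>0$, depending only on the normalized $g$ and $M$, such that $-\mathcal A_*+\kappa$ generates an exponentially stable analytic semigroup.

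By (2.4), when $\|z\|_\infty\le1$ the solution satisfies

$$\|Z_t+\mathcal A_*Z\|_{X_0}\le C\|z\|_\infty\|Z\|_{X_1}.$$

Maximal regularity on the half-line gives, with $C$ independent of $t_1<t_2$,

$$\|e^{\kappa t}Z\|_{\mathbb E(t_1,t_2)}\le Ce^{\kappa t_1}\|Z(t_1)\|_{X_{1/2}}+C\sup_{t\ge t_1}\|z(t)\|_\infty\,\|e^{\kappa t}Z\|_{\mathbb E(t_1,t_2)} .$$

By (7.3), the last term is absorbed for large $t_1$. Hence $\|Z(t)\|_{X_{1/2}}=O(e^{-\kappa t})$. Proposition 4(d) gives the same rate for all derivatives of $z$ and $u$. Finally,

$$\partial_\xi(\eta-\xi)=-z/r,\qquad\partial_t\eta=u,\qquad\int_I\rho\,(\eta-\xi)\,d\xi=0,$$

where the last identity holds because $\bar u=\bar x=0$. This proves part 3. ∎
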